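\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tet}{teter}
\let\epsilon\varepsilon

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[The canonical trace via standard monomials]
{The canonical trace of determinantal rings via standard monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Ficarra, Herzog, Stamate and Trivedi
for the canonical trace of a generic determinantal ring. It consists in
multiplying the standard basis by two particular minors. It is independent of
the characteristic and makes no use of normality, divisorial ideals, symbolic
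powers or localization at primes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a Cohen--Macaulay ring with canonical module $\omega_R$. For an
$R$-module $M$, the images of all homomorphisms $M\to R$ add up to an ideal
\[
\tr(M)=\sum_{\varphi\in\Hom_R(M,R)}\varphi(M),
\]
the \emph{trace} of $M$. The \emph{canonical trace} $\tr(\omega_R)$ cuts out
the primes at which $R$ fails to be Gorenstein, see \cite{HHS}.

Now let $R=K[X]/I_{r+1}(X)$, where $K$ is a field, $X$ is an $m\times n$ matrix
of indeterminates and $r<m\le n$. Ficarra, Herzog, Stamate and Trivedi
\cite{FHST} proved that $\tr(\omega_R)=I_r(X)^{n-m}R$. Their starting point,
which is also ours, is the theorem of Bruns \cite{Br} that
$\omega_R\cong Q^{n-m}$. Here $Q$ is generated by the $r$-minors of the first
$r$ columns. We write $P$ for the corresponding ideal of the first $r$ rows,
and $\delta$ for the upper left $r$-minor.

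We know of two proofs of the formula. In \cite{FHST}, the equality
$PQ=\delta I_r(X)R$ is derived from the straightening relations and a count of
generators. The inverse of $Q^\ell$ is then found by localizing at the primes
of height one. This step requires that $I_r(X)R$ has height at least two and
that all powers of $P$ are divisorial. Kimura
\cite[Proposition~4.4 and Example~4.5]{K} obtains the formula as a case of a
much more general one. Following a method of Miyazaki, he computes with divisor
classes on Schubert cycles and then dehomogenizes. Both proofs depend on the
equality of ordinary and symbolic powers for ideals such as $P$. This is taken
as known; it comes from the theory developed by Bruns and Vetter in
\cite[Chapter~9]{BV}, see Corollary~9.18 there.

In Section~1 we prove the formula without that theory. We sort the standard
monomials by the number of their factors among the generators of $P$.
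Multiplication by $\delta$ raises this number by one, while multiplication by a
second minor $\epsilon\in Q$ leaves it unchanged (Lemma~\ref{level}). The
equation $\epsilon^\ell\varphi(\delta^\ell)=\delta^\ell\varphi(\epsilon^\ell)$
then reveals all homomorphisms $\varphi\colon Q^\ell\to R$
(Theorem~\ref{powers}). Of standard monomial theory we need only the basis
theorem, and not the form of the straightening relations. In Section~2, which
is not part of the proof, we observe that the Teter number found in \cite{FHST}
can be read off from the same argument.

What is new is the argument, not the statements. The standard basis of $P^\ell$
which appears along the way is known \cite[Corollary~9.3]{BV}, and Kimura uses
its analogue for Schubert cycles. The factorization behind \eqref{exchange} is
the classical generic point of $R$, used in \cite{BRW} and \cite{FHST}, and an
analogue of \eqref{exchange} occurs in \cite{K}. It is also a classical device
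to multiply by a minor which takes standard monomials to standard monomials;
Bruns and Conca \cite[Sections~1 and~2]{BC} do so with the smallest and the
largest minor. Lemma~\ref{level} applies this device to a minor which is
neither.

\section{The canonical trace and the standard basis}

Our goal is the following result, which is \cite[Theorem~1.1]{FHST}.

\begin{Theorem}\label{main}
Let $X$ be an $m\times n$ matrix of indeterminates over a field $K$, let
$0\le r<m\le n$, and set $R=K[X]/I_{r+1}(X)$. Then
\[
\tr(\omega_R)=I_r(X)^{n-m}R.
\]
\end{Theorem}

For $r=0$ we have $R=K$, and both sides are the unit ideal. So let $r\ge1$.

We first fix the notation. For nonempty sets of positive integers
$A=\{a_1<\dots<a_s\}$ and $C=\{c_1<\dots<c_t\}$, write $A\le C$ if $s\ge t$ and
$a_i\le c_i$ for $i=1,\dots,t$. By a \emph{minor} we mean the class
$[A|B]\in R$ of the minor of $X$ with row set $A$ and column set $B$, where
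$1\le|A|=|B|\le r$. Minors are ordered by setting $[A|B]\le[C|D]$ if $A\le C$
and $B\le D$. A \emph{standard monomial} is a product $u_1\cdots u_p$ of minors
$u_1\le\dots\le u_p$, with $p\ge0$. We put
\[
E=\{1,\dots,r\},\qquad F=\{1,\dots,r-1,r+1\},\qquad
\delta=[E|E],\qquad \epsilon=[F|E].
\]
The minor $\epsilon$ exists because $r<m$. Among the nonempty sets with at most
$r$ elements, $E$ is the least one, and $F$ is the least one different
from $E$. Finally, let $P$, $Q$ and $I=I_r(X)R$ be the ideals of $R$ generated
by the $r$-minors $[E|B]$, $[A|E]$ and $[A|B]$, respectively. Note that
$\delta,\epsilon\in Q$.

We quote two classical facts.
\begin{enumerate}
\item[(a)] $R$ is a Cohen--Macaulay domain \cite{HE}, and the standard
monomials form a $K$-basis of $R$; see \cite{DRS} or \cite[Section~1]{BC}.
\item[(b)] $\omega_R\cong Q^{n-m}$; see \cite{Br} or \cite[Theorem~7.3.6]{BH}.
\end{enumerate}

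Over the quotient field of $R$, the image of $X$ has rank $r$. Hence it is a
product $YZ$ of an $m\times r$ matrix and an $r\times n$ matrix. Every
$r$-minor therefore factors as $[A|B]=y_Az_B$, where $y_A$ and $z_B$ are the
corresponding maximal minors of $Y$ and $Z$. It follows that
\begin{equation}\label{exchange}
[A|E]\,[E|B]=\delta\,[A|B]\qquad\text{whenever } |A|=|B|=r.
\end{equation}

Define the \emph{level} of a standard monomial to be the number of its factors
with row set $E$, and let $V_k$ be the $K$-span of the standard monomials of
level $k$. Then $R=\bigoplus_{k\ge0}V_k$ by (a), and $V_k\subseteq P^k$.

\begin{Lemma}\label{level}
For all $k\ge0$ we have $\delta V_k\subseteq V_{k+1}$ and
$\epsilon V_k\subseteq V_k$.
\end{Lemma}

\begin{proof}
Let $u$ be a standard monomial of level $k$. Since $\delta$ is the least minor,
$\delta u$ is standard of level $k+1$.

The factors of $u$ with row set $E$ come first, so that
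$u=[E|B_1]\cdots[E|B_k]\,v$, where each factor $[C|D]$ of $v$ has $C\ne E$ and
hence $F\le C$. If $k=0$, then $\epsilon=[F|E]$ is less than or equal to every
factor of $u$, and $\epsilon u$ is standard of level $0$. If $k>0$, then
$\epsilon\,[E|B_k]=\delta\,[F|B_k]$ by \eqref{exchange}, and so
\begin{equation}\label{shift}
\epsilon u=\delta\,[E|B_1]\cdots[E|B_{k-1}]\,[F|B_k]\,v.
\end{equation}
This product is standard, because $[E|B_k]\le[F|B_k]\le[C|D]$ for each factor
$[C|D]$ of $v$. Its level is $k$.
\end{proof}

In view of (b), Theorem~\ref{main} is the case $\ell=n-m$ of the next statement
(compare \cite[Theorem~1.4]{FHST}). Its proof uses neither (b) nor the
inequality $m\le n$.

\begin{Theorem}\label{powers}
For every $\ell\ge0$ one has $\tr(Q^\ell)=I^\ell$.
\end{Theorem}

\begin{proof}
By \eqref{exchange} we have $P^\ell Q^\ell=\delta^\ell I^\ell$. Thus each
$f\in P^\ell$ defines a homomorphism $Q^\ell\to R$, $q\mapsto fq/\delta^\ell$,
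and the images of these maps add up to $I^\ell$. It remains to show that there
are no other homomorphisms.

Let $\varphi\in\Hom_R(Q^\ell,R)$ and $f=\varphi(\delta^\ell)$. Then
$\delta^\ell\varphi(q)=fq$ for all $q\in Q^\ell$, so we only need to see that
$f\in P^\ell$. Write $f=\sum_kf_k$ with $f_k\in V_k$. Taking $q=\epsilon^\ell$
gives
\[
\sum_k\epsilon^\ell f_k=\delta^\ell\varphi(\epsilon^\ell).
\]
By Lemma~\ref{level}, $\epsilon^\ell f_k$ lies in $V_k$, and the right-hand side
lies in $\bigoplus_{k\ge\ell}V_k$. For $k<\ell$ we get $\epsilon^\ell f_k=0$,
and hence $f_k=0$. Therefore $f\in\bigoplus_{k\ge\ell}V_k\subseteq P^\ell$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{Example}
For $r=1$ we have $\delta=x_{11}$ and $\epsilon=x_{21}$, and the level is the
degree in the variables of the first row. For $r=2$ an instance of
\eqref{shift} is
\[
[13|12]\cdot[12|13]\,[12|24]\,[2|3]=[12|12]\,[12|13]\,[13|24]\,[2|3].
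\]
Here the level is no longer a ring grading: $x_{12}$ and $x_{21}$ have level
$0$, but $x_{12}x_{21}=x_{11}x_{22}-\delta$ is not in $V_0$.
\end{Example}

\begin{Remark}
Theorem~\ref{powers} holds with any commutative ring in place of $K$. Indeed,
the standard monomials are still a basis \cite[Chapters~4 and~5]{BV}. In
particular $\mathbb{Z}[X]/I_{r+1}(X)$ embeds in $\mathbb{Q}[X]/I_{r+1}(X)$, so
\eqref{exchange} holds over $\mathbb{Z}$ and thus over every ring. The only
other use of the domain property was to cancel $\delta$ and $\epsilon$. These
are non-zerodivisors in any case, since the proof of Lemma~\ref{level} shows
that $u\mapsto\delta u$ and $u\mapsto\epsilon u$ are injective maps on the set
of standard monomials.
\end{Remark}

\section{The Teter number}

The \emph{Teter number} $\Tet(R)$, introduced in \cite{GHHM}, is the least
number of homomorphisms $\omega_R\to R$ whose images add up to
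$\tr(\omega_R)$. Let $1\le r<m<n$ and $\ell=n-m$. We denote by $c(s)$ the
number of chains $B_1\le\dots\le B_\ell$ of $r$-element subsets of
$\{1,\dots,s\}$. The following is \cite[Theorem~2.3]{FHST}. As there, we
compare numbers of generators, but these now come from Section~1.

\begin{Corollary}
In this notation,
\[
\Tet(R)=c(n)=\det\bigg[\binom{2n-m-j}{n-i}\bigg]_{1\le i,j\le r}.
\]
\end{Corollary}

\begin{proof}
The proof of Theorem~\ref{powers} shows that
$\Hom_R(Q^\ell,R)\cong P^\ell=\bigoplus_{k\ge\ell}V_k$. So $P^\ell$ is
minimally generated by the $c(n)$ standard monomials
$[E|B_1]\cdots[E|B_\ell]$, and $\Tet(R)\le c(n)$. The same argument for the
transpose of $X$ shows that $Q^\ell$ is generated by $c(m)$ elements. Hence a
sum of $t$ homomorphic images of $Q^\ell$ is generated by $t\,c(m)$ elements.

On the other hand, $I^\ell$ is generated in degree $r\ell$, and in this degree
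it contains the $c(m)c(n)$ standard monomials which are products of $\ell$
minors of size $r$. It therefore needs at least $c(m)c(n)$ generators, and
$\Tet(R)\ge c(n)$. The determinant is the minimal number of generators of
$P^\ell$, by \cite[Proposition~4.1]{BRW}.
\end{proof}

\end{document}
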